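\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Upper limits on resonance transmission through an interacting atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atom held between two electrodes conducts through resonances of its
valence orbitals. For wide-band leads we prove an upper limit on its
conductance which depends only on the temperature and the tunneling widths.
It holds for {\it any} interaction on the atom and any strength or geometry
of the coupling. For a symmetric junction it is asymptotically exact at low
and high temperature, and within 17\% of the true maximum in between. We also
find the exact maximum of the nonlinear current through an interacting
valence shell at any temperature, and through an arbitrary noninteracting
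cluster with symmetric contacts at zero temperature.
\end{abstract}

\maketitle

Resonance tunneling turns the discrete levels of a small conductor into peaks
of its conductance, and a single atom between two vacuum barriers is the
smallest device of this kind. For Si and Al, Mozos, Wan, Taraschi, Wang and
Guo~\cite{mozos} computed the transmission through the Kohn-Sham potential of
such a junction. They found peaks of height $2e^2/h$ times the degeneracy of
the valence level, extending the rule for an isolated
resonance~\cite{laughlin}, and argued from the large level spacing that the
peaks survive at room temperature. Since then the role of the valence orbitals
has been confirmed~\cite{scheer} and the calculations have been carried to
finite bias~\cite{taylor}. However, an isolated atom is strongly correlated,
and shows Coulomb blockade and the Kondo effect~\cite{park}. One would like to
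know how much it can conduct once interactions, temperature and bias are all
allowed for.

Present theory answers this model by model. Rate equations apply at weak
coupling~\cite{beenakker}. When the coupling matrices of the two leads are
proportional, the Meir-Wingreen formula~\cite{meir} gives the current in terms
of an interacting spectral function. This condition already fails when both
$s$ and $p_z$ conduct. The conductance at finite temperature then contains
vertex corrections~\cite{oguri}, and is usually found
numerically~\cite{minarelli}. Recent inequalities for strongly coupled
junctions concern noise or parameter sensitivity, and assume elastic
scattering~\cite{blasi}. Without interactions, finite chains have been tuned
toward a box-shaped transmission~\cite{whitney}, and the Bode-Fano theory of
impedance matching~\cite{fano} limits the reflection at a contact. In this work
we derive three limits on transport which involve only the temperature, the
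bias and the tunneling widths. To our knowledge they are new. They apply to
clusters and molecules as well as to a single atom.

We set $\hbar=e=k_B=1$, write $G_q=e^2/h=1/2\pi$, and count spin as part of the
channel index. The device is described by
\begin{equation}
H=H_{at}+\sum_j\int dx\,\psi_j^\dagger(-i\partial_x)\psi_j
+\sum_j\sqrt{\gamma_j}\,\big[\psi_j^\dagger(0)d_j+{\rm h.c.}\big].
\label{H}
\end{equation}
Here $H_{at}$ is any charge-conserving Hamiltonian with finitely many states.
It may contain Coulomb and Hund terms, spin-orbit coupling, and local spins or
truncated vibrational modes. Each lead channel $j$ belongs to the left ($L$) or
right ($R$) electrode, and is unfolded so that $x<0$ is incoming and $x>0$
outgoing. It couples with partial width $\gamma_j>0$ to a normalized atomic
orbital $d_j$. The $\gamma_j$ and $d_j$ of a lead are the eigenvalues and
eigenvectors of its golden-rule matrix $\Gamma_L$ or $\Gamma_R$. Orbitals
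belonging to different leads may overlap in any way. Our physical assumptions
are thus that the leads are noninteracting and that $\Gamma_{L,R}$ do not
depend on energy~\cite{foot1}. The leads have temperature $T=1/\beta$, chemical
potentials $\pm V/2$ with $V\ge0$, and Fermi functions $f_{L,R}$.

We call the junction {\it symmetric} if $\Gamma_L$ and $\Gamma_R$ have the same
eigenvalues $\gamma_m$, as they do when there is a mirror plane. For positive
numbers $x_j$ assigned to the channels we define the series combination
\begin{equation}
{\cal N}[x]=2\Big[\frac1{\sum_{j\in L}x_j}+\frac1{\sum_{j\in R}x_j}\Big]^{-1}
=\min\,2\sum_j\phi_j^2x_j .
\label{series}
\end{equation}
The minimum is over real potentials $\phi_j$ equal to $\phi_L$ on the left and
$\phi_R$ on the right, with $\phi_L-\phi_R=1$. If $x_j$ depends only on
$\gamma_j$ and the junction is symmetric, ${\cal N}[x]=\sum_mx_m$. Finally, a
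noninteracting level at the Fermi energy, with partial width $\gamma$ to each
side, has conductance $G_qF(\gamma)$, where
\begin{equation}
F(\gamma)=\int d\omega\,\frac{-f'(\omega)\,\gamma^2}{\omega^2+\gamma^2}
=\gamma\int_0^\infty dt\,\frac{\pi Tt}{\sinh\pi Tt}\,e^{-\gamma t}.
\label{F}
\end{equation}

Our main result concerns the linear conductance. {\it For every $H_{at}$, every
$\Gamma_L$ and $\Gamma_R$, and every $T>0$,}
\begin{equation}
G\le G_q\,{\cal N}[g],\qquad
g_j=\min\Big\{1,\ \frac{\pi\gamma_j}{4T},\ \Lambda F(\gamma_j)\Big\},
\label{R1}
\end{equation}
{\it where $\Lambda=1.166\ldots$ is $4/\pi$ times Catalan's constant.} In a
symmetric junction, independent resonant levels give $G=G_q\sum_mF(\gamma_m)$.
Hence no correlation or interference effect can improve on the ideal
one-electron atom by more than 17\%. Since $F\to1$ for $T\ll\gamma$ and
$F\simeq\pi\gamma/4T$ for $T\gg\gamma$, the limit is asymptotically exact at
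both ends. The factor $\Lambda$ cannot be replaced by unity. If $s$ and $p_z$
levels at $\mp\gamma/2$ couple to the leads through $(s\pm p_z)/\sqrt2$, the
transmission is $1/(1+4\omega^4/\gamma^4)$, which beats the Lorentzian at low
$T$. As $T\to0$, Eq.~(\ref{R1}) gives $G/G_q\le2N_LN_R/(N_L+N_R)$ for $N_L$ and
$N_R$ channels, the value known from Andreev-like fixed points~\cite{nayak}.

When the current is carried by one $s$, $p$ or $d$ shell in the $D_{4h}$
geometry of Ref.~\cite{mozos}, symmetry makes the two coupling matrices
diagonal and equal. We can then give the exact maximum, also far from
equilibrium. {\it If $\Gamma_L=\Gamma_R$, then for every $H_{at}$, $T$ and $V$
the steady current obeys}
\begin{equation}
I\le G_q\sum_m\int d\omega\,(f_L-f_R)\,\frac{\gamma_m^2}{\omega^2+\gamma_m^2},
\label{R2}
\end{equation}
{\it and $G\le G_q\sum_mF(\gamma_m)$. For $T,V>0$, equality holds in
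Eq.~(\ref{R2}) if and only if each orbital has the spectral function of a free
level at $\omega=0$.} The familiar constraints in this case are the unitarity
limit and the spectral sum rule. They lead to $\min\{1,\pi\gamma/4T\}$ per
channel, which equals 1 at $\gamma=4T/\pi$, where the true maximum is
$F=0.57$.

These results qualify the claim of room-temperature operation. A large level
spacing keeps the peaks apart, but their heights are limited by $\gamma/T$.
Because $F<1/2$ for $\gamma\le T$, a shell can retain half of its ideal height
at 300~K only if some bare full width $2\gamma_m$ exceeds about 52~meV. With
full widths of 1~meV it retains less than 1.6\%. The widths fall exponentially
with the size of the vacuum gap, so by Eq.~(\ref{R1}) the conductance at fixed
$T$ must do the same, whatever happens inside the atom.

Our third result decides how much is gained by replacing the atom with a
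cluster. {\it If $H_{at}$ is quadratic, as in any Kohn-Sham calculation, then
for every $\Gamma_L$, $\Gamma_R$, $T$ and $V>0$,}
\begin{equation}
I\le G_qV\,{\cal N}[\theta],\qquad\theta_j=\tanh(\pi\gamma_j/V).
\label{R3}
\end{equation}
{\it At $T=0$ this is the supremum over all structures with the given widths,
provided the junction is symmetric or has one channel in each lead.} The
supremum is approached by tight-binding chains whose $n$th bond from a contact
of width $\gamma$ is
\begin{equation}
t_n=\frac12\Big(\frac{n^2V^2+\gamma^2}{4n^2-1}\Big)^{1/2}.
\label{chain}
\end{equation}
The Bode-Fano limit would allow $1-e^{-2\pi\gamma/V}$ per channel. This is
always larger than $\theta$, by a factor which tends to two at high bias.

All three results can be derived from causality. We use the incoming and
outgoing fields~\cite{gardiner}, $a_j(t)=\psi_j(0^-,t)$ and
$b_j(t)=\psi_j(0^+,t)$, with $\psi_j(0)$ defined as their mean. The equation of
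motion of $\psi_j$ gives
\begin{equation}
b_j(t)=a_j(t)-i\sqrt{\gamma_j}\,d_j(t).
\label{io}
\end{equation}
The operator $\psi_j(t-s,t)$ equals $a_j(s)$ for $s>t$ and $b_j(s)$ for $s<t$.
Hence the $a$'s are canonical free fermion fields, and so are the $b$'s.
Moreover, atomic fermion operators at time $t$ anticommute with later $a$ and
$a^\dagger$, and with earlier $b$ and $b^\dagger$. Likewise, $b$ and $b^\dagger$
anticommute with all later $a$ and $a^\dagger$. We use one symbol for a function
and its transform, $v(\omega)=\int v(t)e^{i\omega t}dt$. In any stationary
state, Eq.~(\ref{io}) gives
\begin{equation}
\langle\{b_j(t),a_j^\dagger(s)\}\rangle=S_j(t-s),\qquad
S_j(\omega)=1-i\gamma_j{\cal G}_j(\omega),
\end{equation}
where ${\cal G}_j$ is the exact retarded Green function of $d_j$.

Fix a channel and drop its index. For a wave packet $v(t)$ write the
convolution $S*v$ as $v-y$, and let
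$\xi=\int_{-\infty}^tv(s)a^\dagger(s)ds$. In the positive semidefinite form
$\langle\{X^\dagger,Z\}\rangle$, the operators $d^\dagger(t)$ and
$b^\dagger(s)$ with $s<t$ are orthonormal. The components of $\xi$ along them
are $-iy(t)/\sqrt\gamma$ and $(S*v)(s)$. Bessel's inequality therefore reads
\begin{equation}
|y(t)|^2\le\gamma P(t),\qquad
P(t)\equiv\int_{-\infty}^t\big(|v|^2-|S*v|^2\big)ds .
\label{store}
\end{equation}
Here $P$ is the part of the packet which has entered and has not been
coherently reflected. The choice $v=e^{-izt}$ shows that $|S(z)|\le1$ for
$\Im z>0$.

First, we prove Eq.~(\ref{R1}). In the equilibrium state $\rho$ we use the
scalar product $(X,Z)=\Tr\rho^{1/2}X^\dagger\rho^{1/2}Z$, with norm $\|X\|$. It
satisfies $(X,Z)=(Z^\dagger,X^\dagger)$. For fermion operators its spectral
weight is that of the anticommutator multiplied by
\begin{equation}
u(\omega)=\frac1{2\cosh(\beta\omega/2)},\qquad
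u(t)=\frac T{2\cosh\pi Tt},\qquad\int u(t)^2dt=\frac T{2\pi}.
\end{equation}
In particular $(b_j^\dagger(t),a_j^\dagger(s))=(S_j*u)(t-s)$. Take a time window
$\chi(t)=e^{-t^2/t_0^2}$ of length $\tau=\int\chi^2dt$, and define
\begin{equation}
Q_a=\sum_j\phi_j\int dt\,\chi\,a_j^\dagger a_j,\qquad
Q_b=\sum_j\phi_j\int dt\,\chi\,b_j^\dagger b_j,
\end{equation}
with their means subtracted. The difference $Q_a-Q_b$ is the charge
transferred during the window, and the Kubo formula is~\cite{foot2}
\begin{equation}
2TG=\lim_{\tau\to\infty}\|Q_a-Q_b\|^2/\tau .
\end{equation}
The $a$'s alone are free fields in equilibrium, as are the $b$'s. Wick's
theorem thus gives the same limit, $(T/2\pi)\sum_j\phi_j^2$, for
$\|Q_a\|^2/\tau$ and $\|Q_b\|^2/\tau$. By the parallelogram law,
\begin{equation}
2TG=\frac{2T}\pi\sum_j\phi_j^2-\lim_{\tau\to\infty}\|Q_a+Q_b\|^2/\tau .
\label{par}
\end{equation}
We bound the last norm from below by means of a test operator, built so that
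all vertex corrections drop out~\cite{foot3}.

Let $C$ be a smeared $a$, $a^\dagger$, $b$ or $b^\dagger$ field which is an
entire function of time, and let $C_\pm$ be $C$ evolved by the time
$\pm i\beta/2$. Cyclicity of the trace gives
\begin{equation}
(Z,C_-X)=(C^\dagger Z,X),\qquad(Z,XC_+)=(ZC^\dagger,X).
\label{cyc}
\end{equation}
For a fermion operator $Z$ define $C\circ Z=C_-Z-ZC_+$. It follows that
\begin{equation}
(C\circ Z,X)=(Z,[C^\dagger,X]).
\label{adj}
\end{equation}
If $C$ and $C'$ are both incoming fields, their anticommutator is a number.
Setting $W=\{C^\dagger,Z'\}$, we have
$[C^\dagger,C'\circ Z']=\{C^\dagger,C'_-+C'_+\}Z'-C'_-W-WC'_+$.
Equations~(\ref{cyc}) and (\ref{adj}) then give
\begin{equation}
(C\circ Z,C'\circ Z')=\{C^\dagger,C'_-+C'_+\}\,(Z,Z')
-\big(\{C'^\dagger,Z\},\{C^\dagger,Z'\}\big).
\label{iso}
\end{equation}

For each channel choose smooth functions $w_{1j}$ and $w_{2j}$ with compact
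support in $s>0$, and let $w_j=w_{1j}*w_{2j}$. Define the future input and the
past output by
\begin{equation}
A_j^\dagger(t)=\int ds\,w_{1j}(s)a_j^\dagger(t+s),\qquad
B_j(t)=\int ds\,w_{2j}(s)b_j(t-s).
\end{equation}
To make these entire we convolve $w_{1j}$ and $w_{2j}$ with a Gaussian of width
$\epsilon$. Below, an arrow denotes the limit $\epsilon\to0$ followed by
$\tau\to\infty$. The test operator and its partner are
\begin{equation}
Y=\sum_j\phi_j\int dt\,\chi(t)\,A_j(t)\circ B_j^\dagger(t),\qquad
Y'=-\sum_j\phi_j\int dt\,\chi(t)\,B_j^\dagger(t)\circ A_j(t).
\end{equation}
When Eq.~(\ref{iso}) is applied to $\|Y\|^2$, its last term contains
$\{A_k^\dagger(t'),B_j^\dagger(t)\}$ and $\{A_j^\dagger(t),B_k^\dagger(t')\}$.
At $\epsilon=0$ the former vanishes for $t'\ge t$ and the latter for $t\ge t'$.
These anticommutators converge in operator norm as $\epsilon\to0$, uniformly in
$t$ and $t'$, so this term disappears at fixed $\tau$. The remaining term is
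\[
\sum_j\phi_j^2\int\frac{d\omega\,d\omega'}{(2\pi)^2}\,|\chi(\omega-\omega')|^2
\,|w_{1j}(\omega)|^2|w_{2j}(\omega')|^2\,\frac{u(\omega')}{u(\omega)} .
\]
Its limit follows by dominated convergence, since
$u(\omega')/u(\omega)\le e^{\beta|\omega-\omega'|/2}$. The same argument applies
to $(Y^\dagger,Y)$, because $(A\circ B^\dagger)^\dagger=-A^\dagger\circ B$. In
that case the first term of Eq.~(\ref{iso}) vanishes as well. Thus
\begin{equation}
\|Y\|^2/\tau\to\sum_j\phi_j^2\int_0^\infty|w_j|^2dt,\qquad
(Y^\dagger,Y)/\tau\to0 .
\label{YY}
\end{equation}

Next we need the overlaps with $Q_a$ and $Q_b$. The commutator
$[A_j^\dagger(t),Q_a]$ is $-\phi_jA_j^\dagger(t)$ with a factor $\chi(t+s)$
inserted under the integral. Similarly $[B_j(t),Q_b]$ is $\phi_jB_j(t)$ with a
factor $\chi(t-s)$. Since $(A_j,B_j)=(B_j^\dagger,A_j^\dagger)$,
Eq.~(\ref{adj}) shows that
\begin{equation}
\frac{(Y,Q_a)}\tau,\ \frac{(Y',Q_b)}\tau\ \to\
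-\sum_j\phi_j^2\int_0^\infty dt\,w_j(t)\,(S_j*u)(-t).
\label{YQ}
\end{equation}
We may replace $Y'$ by $Y$ in this formula. Indeed, shifting the contours by
$\pm i\eta$ with $\eta=\beta/4$ gives
\begin{align*}
Y-Y'=\sum_j\phi_j\int dt\,&[\chi(t+i\eta)-\chi(t-i\eta)]\\
&\times\big[A_j(t-i\eta)B_j^\dagger(t+i\eta)
+B_j^\dagger(t-i\eta)A_j(t+i\eta)\big].
\end{align*}
The norm of $X(-i\eta)Z(i\eta)$ is the Hilbert-Schmidt norm of $X\rho^{1/2}Z$,
which is at most the product of the operator norms of $X$ and $Z$. The integral
of $|\chi(t+i\eta)-\chi(t-i\eta)|$ stays bounded as $\tau\to\infty$. Hence
$\|Y-Y'\|=O(1)$ uniformly in $\epsilon$, and $(Y-Y',Q_b)=O(\sqrt\tau)$.

We now expand $\|Q_a+Q_b+Y+Y^\dagger\|^2\ge0$. With Eqs.~(\ref{YY}) and
(\ref{YQ}) this gives
\[
\liminf_{\tau\to\infty}\frac{\|Q_a+Q_b\|^2}\tau\ge\sum_j\phi_j^2\int_0^\infty dt\,
\Big\{8\Re\big[w_j(t)(S_j*u)(-t)\big]-2|w_j(t)|^2\Big\}.
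\]
The allowed $w_j$ are dense in $L^2(0,\infty)$. The supremum of the integral is
therefore $8\int_{-\infty}^0|S_j*u|^2dt=8[T/4\pi-P_j(0)]$, where $P_j$ is given
by Eq.~(\ref{store}) with $v=u$. Equation~(\ref{par}) becomes
\begin{equation}
G\le G_q\,2\sum_j\phi_j^2\,\frac{4\pi}T\,P_j(0).
\label{key}
\end{equation}
The full conductance is thus bounded by the {\it equilibrium one-particle}
Green functions of the contact orbitals, for any coupling geometry.

It remains to bound $P(0)$. Let $p(t)$ be positive, even, and nondecreasing for
$t<0$, and set $n(t)=\gamma\int_0^\infty p(t-s)e^{-\gamma s}ds$. Then
$n+\dot n/\gamma=p$, and $\dot n\ge0$ for $t<0$. Using
$\dot P=2u\Re y-|y|^2$ and Eq.~(\ref{store}), we find for $t<0$
\[
\frac d{dt}\frac Pn\le\frac{2u\Re y}n-\frac{p\,|y|^2}{n^2}\le\frac{u^2}p .
\]
As $t\to-\infty$ we have $P=O(e^{2\pi Tt})$, while $1/n=O(e^{-\pi Tt})$ for the
choices of $p$ made below. Integration therefore yields
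\begin{equation}
P(0)\le\gamma\int_0^\infty p\,e^{-\gamma t}dt\ \int_0^\infty\frac{u^2}p\,dt .
\end{equation}
For $p=1$ this gives $4\pi P(0)/T\le1$. For $p=u$ it gives
$4\pi P(0)/T\le\pi\gamma/4T$, because $\int_0^\infty u\,dt=1/4$. For
$p=\pi Tt/\sinh\pi Tt$, Eq.~(\ref{F}) gives $4\pi P(0)/T\le\Lambda F(\gamma)$
with
\[
\Lambda=\int_0^\infty\frac{\sinh x\,dx}{x\cosh^2x}
=\frac2\pi\int_0^\infty\frac{x\,dx}{\cosh x}
=\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^2}.
\]
The second form follows from the cosine transform of $1/\cosh x$. Minimizing
Eq.~(\ref{key}) over the potentials completes the proof of Eq.~(\ref{R1}).

Second, we prove Eq.~(\ref{R2}). For $\Gamma_L=\Gamma_R$ the Meir-Wingreen
formula~\cite{meir} states that
\begin{equation}
I=G_q\sum_m\int d\omega\,(f_L-f_R)\,{\cal T}_m(\omega),\qquad
{\cal T}_m=-\gamma_m\Im{\cal G}_m,
\end{equation}
with ${\cal G}_m$ evaluated in the biased steady state. Fix $m$. The orbital
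couples with width $2\gamma$ to the even combination of its two channels.
Equation~(\ref{store}) for this combination gives $|1-2i\gamma{\cal G}(z)|\le1$,
so that $\zeta(z)=1/{\cal G}(z)-i\gamma$ maps the upper half plane into itself.
The spectral function has unit weight, hence $\zeta(ix)/ix\to1$ as
$x\to\infty$. We can write ${\cal T}=\ell(\zeta)$, where
$\ell(\zeta)=\Re[i\gamma/(\zeta+i\gamma)]$ is the Poisson integral of the
Lorentzian $\ell(\omega)=\gamma^2/(\omega^2+\gamma^2)$.

For $0<c<1$ let $U$ be the Poisson integral of the positive part
$(\ell-c)_+$~\cite{foot4}. Then $U\ge(\ell-c)_+$ throughout the half plane. The
function $U(\zeta(z))$ is harmonic and nonnegative, so it dominates the Poisson
integral of its own boundary values. It follows that
\[
\int d\omega\,\frac{x^2}{\omega^2+x^2}\,({\cal T}-c)_+\le\pi x\,U(\zeta(ix)).
\]
Letting $x\to\infty$ gives $\int({\cal T}-c)_+d\omega\le\int(\ell-c)_+d\omega$.
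With $c=\ell(E)$ we obtain, for every $E>0$,
\begin{equation}
\int_{-E}^E{\cal T}d\omega\le2Ec+\int({\cal T}-c)_+d\omega
\le\int_{-E}^E\ell\,d\omega .
\label{maj}
\end{equation}
Both $f_L-f_R$ and $-f'$ are positive superpositions of the windows $(-E,E)$,
which proves the limits on $I$ and $G$. At $T>0$ every $E$ contributes. Equality
then requires ${\cal T}\ge\ell(E)$ inside each window and ${\cal T}\le\ell(E)$
outside it, that is ${\cal T}=\ell$ almost everywhere.

Third, we prove Eq.~(\ref{R3}). For quadratic $H_{at}$ the full scattering
matrix ${\sf S}(z)$ is rational, bounded in the upper half plane, and unitary on
the real axis. At large $z$ we have ${\sf S}=1+O(1/z)$ and
${\sf S}_{jj}=1-i\gamma_j/z+O(z^{-2})$. We regard $\phi$, $\theta$ and
$\kappa=1-\theta$ as diagonal matrices. The total transmission is
\[
{\cal T}=\tfrac12\sum_{jk}|{\sf S}_{jk}|^2(\phi_j-\phi_k)^2
=\Tr(\phi^2-\phi{\sf S}^\dagger\phi{\sf S}).
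\]
We compare ${\sf S}$ with the diagonal matrix
\begin{equation}
\Phi_j(z)=\exp\Big[\frac{i\gamma_j}V\ln\frac{z-V/2}{z+V/2}\Big]
=1-\frac{i\gamma_j}z+O(z^{-2}).
\end{equation}
The modulus of $\Phi_j$ is $e^{-\pi\gamma_j/V}$ in the bias window
$|\omega|<V/2$, and 1 on the rest of the real axis. Put
$X=\kappa\Phi^{-1}{\sf S}$. Then $XX^\dagger$ equals $1-\theta^2$ inside the
window and $\kappa^2$ outside. The function
\[
D(z)=\Tr\big[4\phi^2(X-\kappa)-(\phi X)^2+\phi^2\kappa^2\big]
\]
is analytic and bounded in the upper half plane. It is $O(z^{-2})$ at infinity,
because the diagonal of $X$ has no $1/z$ term. Hence $\int D\,d\omega=0$.

Outside the window we expand $\Tr(2\phi\kappa-\phi X-X^\dagger\phi)^2\ge0$. The
result is
\[
\Re D\le4\Re\Tr\phi^2\theta(X-\kappa)\le0,
\]
where the last step uses $|X_{jj}|\le\kappa_j$. The integral of $\Re D$ over
the window is therefore nonnegative. Inside the window we expand
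$\Tr({\sf S}^\dagger\phi{\sf S}+\phi-\phi X-X^\dagger\phi)^2\ge0$. Using
$\Tr{\sf S}^\dagger\phi{\sf S}\phi X=\Tr\phi^2X$, we obtain
\[
{\cal T}\le\Re\Tr\big[\phi^2(3-\theta^2)-4\phi^2X+(\phi X)^2\big]
=2\Tr\phi^2\theta-\Re D .
\]
Integrating, and minimizing over the potentials, we find
$\int_{-V/2}^{V/2}{\cal T}d\omega\le V{\cal N}[\theta]$. The same holds for any
translate of the window. Since $f_L-f_R$ is an average of such translates, the
Landauer formula gives Eq.~(\ref{R3}) at all $T$.

To see that the limit is sharp, attach one channel to a semi-infinite chain
with zero site energies and the bonds~(\ref{chain}). The Green function of the
isolated chain at its end site is a classical continued fraction~\cite{foot5},
\[
m(z)=\cfrac1{z-\cfrac{t_1^2}{z-\cfrac{t_2^2}{z-\cdots}}}
=\frac2\gamma\tan\Big(\frac\gamma V\,{\rm artanh}\,\frac V{2z}\Big).
\]
The reflection amplitude $(1-i\gamma m/2)/(1+i\gamma m/2)$ is therefore exactly
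$\Phi$. Now keep the first $K$ bonds at each contact, and join the two pieces
by $M$ bonds of strength $V/4$. The band of this middle section is the bias
window. If the two ends have reflection probabilities $R_L$ and $R_R$, then at
wave number $q$
\[
{\cal T}=\frac{(1-R_L)(1-R_R)}{|1-\sqrt{R_LR_R}\,e^{i\delta+2iqM}|^2},
\]
with $\delta$ independent of $M$. As $M\to\infty$, the Riemann-Lebesgue lemma
allows us to replace ${\cal T}$ in the current by its phase average,
$[(1-R_L)^{-1}+(1-R_R)^{-1}-1]^{-1}$. We then let $K\to\infty$. Because
$\sum_n|t_n-V/4|$ is finite, the scattering states converge at each energy
inside the band, and $R\to|\Phi|^2=e^{-2\pi\gamma/V}$. At this value
$(1-R)^{-1}-1/2=1/(2\theta)$, so the average tends to ${\cal N}[\theta]$. For a
symmetric junction with several channels we place such chains in parallel.

In summary, we have shown that the tunneling widths and the temperature limit
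the conductance of an atomic junction regardless of the interactions within it.
The degeneracy rule for the peak heights becomes an exact inequality at finite
temperature and bias. A free resonant level is the best possible conductor for
a single shell, and is within 17\% of the best linear conductor for any
symmetric coupling. For noninteracting clusters the maximum current is a
hyperbolic tangent of width over bias. The proofs rely on wide-band leads and
on interactions confined to the central region. They leave open the exact
optimum between $F$ and $\Lambda F$, and the maximum nonlinear current when
interactions and $\Gamma_L\ne\Gamma_R$ occur together. Finally,
Eqs.~(\ref{key}) and (\ref{maj}) contain no small parameter, and can serve as
tests of approximate many-body transport calculations.

\begin{thebibliography}{00}
\bibitem{foot2}
If $\sigma(\nu)$ is the spectrum of $(J(t),J)$ for the current $J$, then
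$\Re G(\nu)=\sigma(\nu)\sinh(\beta\nu/2)/\nu$. A common shift of the $\phi_j$
adds to $Q_a-Q_b$ a multiple of $\int\dot\chi N_{at}dt$, where $N_{at}$ is the
atomic charge. This has norm $O(1)$ and does not affect $G$. Should the dc limit
fail to exist, our proof bounds the upper limit.
\end{thebibliography}

\end{document}
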